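\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{As}[Prop]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fC}{\mathfrak C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{An Elementary Proof that the Cut Locus of a Fr\'echet Mean\\
Has Zero Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytchak and Huckemann proved that a random point of a complete Riemannian
manifold almost surely avoids the cut locus of each of its Fr\'echet means.
We give a short proof, built from the triangle inequality, Taylor's formula
and Rolle's theorem. It needs neither semiconcave functions, nor Laplacians
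in the barrier sense, nor an analysis of conjugate cut points. As a
by-product, the statement holds for Fr\'echet $p$-means with $4/3<p<2$, and
we show that it fails for $1\le p\le 4/3$.
\end{abstract}

\noindent{\it Key words and phrases:} Barycenters, second differences,
excess function, $p$-means

\medskip
\noindent{\it AMS Subject Classification:} Primary 60D05, Secondary 53C20

\section{Introduction, Earlier Work and Statement of Result}

Let $\mu$ be a mean, in the sense of \citet{F48}, of a random point $X$ of a
Riemannian manifold. Many statistical procedures begin by replacing $X$ with
the tangent vector $\exp_\mu^{-1}X$, see \citet{Pn06}. This vector is defined
only off the cut locus of $\mu$, so one wants to know that $X$ almost surely
avoids that set.

\citet{HH11} proved this for the circle and conjectured it in general.
\citet{LB14} treated the points joined to $\mu$ by several shortest
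geodesics. \citet{LH25} closed a gap in that argument and settled the whole
conjecture. For the role of the cut locus in central limit theorems see
\citet{HLW24} and \citet{N26}. The purpose of this note is to give a simpler
proof of the theorem of Lytchak and Huckemann, whose hypotheses and
definitions we keep.

\begin{As}\label{as}
$M$ is a smooth Riemannian manifold of dimension $n\geq1$, connected and
complete, with distance $d$. We write $d_x=d(x,\cdot)$. The $M$-valued random
variable $X$ satisfies $\E[d(X,q)^2]<\infty$ for some, equivalently every,
$q\in M$.
\end{As}

\begin{Def}\label{def:cut}
Let $\fC_q^+$ consist of the points that are joined to $q\in M$ by more than
one shortest geodesic. Its closure $\fC_q$ is the cut locus of $q$.
\end{Def}

The relation to the classical definition is recalled in
Section~\ref{sec:disc}.

\begin{Def}
The Fr\'echet means of $X$ are the minimizers of $F(q):=\E[d(X,q)^2]$.
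\end{Def}

\begin{Th}[Lytchak and Huckemann]\label{th:main}
Every Fr\'echet mean $\mu$ satisfies $\Prb\{X\in\fC_\mu\}=0$.
\end{Th}

The original proof, the only one known to us, has three ingredients. The
first is a calculus of semiconcave functions. The second is the theorem of
\citet{G20} that $d_x$ has Laplacian $-\infty$, in the barrier sense, at
every cut point; its hard case is that of a conjugate point reached by a
single shortest geodesic. The third is a lemma for integrating barrier
inequalities \citep[Lemma~5.4]{LH25}, which is delicate because the barriers
and their domains vary with $x$ in an uncontrolled way.

We replace all three by one estimate at a fixed scale. Let $L_tf$ be the
average of $f-f(\mu)$ over the $2n$ points at distance $t$ from $\mu$ on the
axes of a normal chart. We show that $L_td_x\le Ct^2-ct^{4/3}$, with the
\emph{same} constants for all $x$ in a bounded part of $\fC_\mu^+$. The two
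shortest geodesics to $x$ may be arbitrarily close to each other, but this
does no harm: a function with two nearby double zeros is as flat as a fourth
power. Since $L_td_x$ is continuous in $x$, the estimate passes to the
closure. Thus the hard case $\fC_\mu\setminus\fC_\mu^+$ never has to be
examined. Since $L_t$ is a finite sum, it commutes with the expectation, and
$L_tF\ge0$ at a minimum gives the theorem.

Several ideas are borrowed. Playing the concavity of $d_x$ at cut points
against the minimality of $\mu$ is the strategy of \citet{LH25}. Second
differences were used to detect cut points by
\citet[Proposition~2.5]{CMS01}. They show, by the second variation formula,
that the second difference quotients of $d_x^2$ at a cut point are unbounded
below; that statement gives no common scale for different $x$. Bounding a
distance function from above through an intermediate point goes back to
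\citet{C58}. A small sphere around the cut point also appears in the proof of
\citet{G20}, where it is studied with a Jacobi field. What we add is the
uniform Lemma~\ref{lem:rolle} and the passage to the closure.

The proof occupies Sections~\ref{sec:excess}--\ref{sec:concl}.
Section~\ref{sec:disc}, which it does not use, contains by-products,
including the answer to a question of \citet{LH25} about $p$-means with
$p<2$.

\section{Distance Functions and Their Excess}\label{sec:excess}

Fix $\mu\in M$. Write $\exp=\exp_\mu$, let $S$ be the unit sphere of
$T_\mu M$, and let $B_R$ be the open ball of radius $R$ around $\mu$. We use
two textbook facts about $d$ \emph{away} from cut points.

\begin{enumerate}
\item[(A)] There is $r>0$, with $3r$ below the injectivity radius at $\mu$,
such that $d^2$ is smooth on $B_{3r}\times B_{3r}$. In particular
$\fC_\mu\cap B_{3r}=\emptyset$.
\item[(B)] If $z$ is an interior point of a shortest geodesic issuing from
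$x$, then $d$ is smooth in a neighborhood of $(x,z)$ in $M\times M$.
\end{enumerate}

Both come from the inverse function theorem for $(y,v)\mapsto(y,\exp_yv)$.
In (B) it applies because $z$ is not conjugate to $x$ along the geodesic. The
local inverse yields the shortest geodesics between all nearby pairs because
the one from $x$ to $z$ is unique. See \citet[Section~III.4]{S96}.

With $r$ as in (A), define the \emph{excess}
$$e(x,u):=d(x,\exp(ru))+r-d(x,\mu),\qquad x\in M,\ u\in S.$$
By the triangle inequality, $e\ge0$. For $x\notin B_{2r}$, the zeros of
$e(x,\cdot)$ are exactly the initial directions of the shortest geodesics
from $\mu$ to $x$. So there is at least one zero, and there are at least two
if $x\in\fC_\mu^+$.

\begin{Lem}\label{lem:rolle}
For every $R>0$ there are $K,\varepsilon>0$ with the following property. For
all $x\in\fC_\mu^+\cap B_R$ and $0<s\le\varepsilon$ there are $u,w\in S$ with
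$$e(x,u)=0,\qquad e(x,w)\le Ks^4,\qquad \|u-w\|\ge s/2 .$$
\end{Lem}

\begin{proof}
The set $Z=\{(x,u): 2r\le d(x,\mu)\le R,\ e(x,u)=0\}$ is compact, and by (B)
the function $e$ is smooth in a neighborhood of $Z$ in $M\times S$. Hence
there are $K>0$ and $\varepsilon\in(0,1)$ such that, for all $(x,u)\in Z$ and
all unit speed great circles $\sigma$ in $S$ with $\sigma(0)=u$, the function
$g=e(x,\sigma(\cdot))$ is smooth on $[-\varepsilon,\varepsilon]$ and
satisfies $|g^{(4)}|\le K$ there.

Given $x$ and $s$, take two zeros $u\ne u'$ of $e(x,\cdot)$, and let
$\alpha\in(0,\pi]$ be their angle. If $\alpha\ge s$, put $w=u'$. If
$\alpha<s$, let $\sigma$ be the great circle with $\sigma(0)=u$ and
$\sigma(\alpha)=u'$, and put $w=\sigma(s)$. Being nonnegative, $g$ vanishes
together with $g'$ at $0$ and at $\alpha$. By Rolle's theorem, each of
$g,g',g'',g'''$ has a zero in $[0,s]$. Integrating $|g^{(4)}|\le K$ four
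times, starting from these zeros, gives $e(x,w)=g(s)\le Ks^4$.

In both cases $u$ and $w$ make an angle of at least $s$, so
$\|u-w\|\ge2\sin(s/2)\ge s/2$.
\end{proof}

\section{Second Differences}\label{sec:diff}

Fix an orthonormal basis $b_1,\dots,b_n$ of $T_\mu M$. For $f:M\to\RR$ and
$t>0$ put
$$L_tf:=\frac1{2n}\sum_{i=1}^n
\big(f(\exp(tb_i))+f(\exp(-tb_i))-2f(\mu)\big).$$

\begin{Lem}\label{lem:triangle}
There is $C>0$ such that, for all $x\in M$, $u,w\in S$ and $0<t\le r/2$,
$$L_td_x\le Ct^2+\frac{e(x,u)+e(x,w)}2-\frac{t}{2n}\,\|u-w\|.$$
\end{Lem}

\begin{proof}
By (A), the function $d(\exp(ru),\exp v)$ is smooth in $(u,v)$ for $u\in S$
and $\|v\|<r$. At $v=0$ its value is $r$ and its gradient in $v$ is $-u$. By
Taylor's formula it is at most $r-\langle u,v\rangle+C\|v\|^2$ for
$\|v\|\le r/2$, with $C$ independent of $u$. The triangle inequality through
the point $\exp(ru)$ now gives
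$$d_x(\exp v)-d_x(\mu)\le e(x,u)-\langle u,v\rangle+C\|v\|^2 .$$
Add the same inequality for $(w,-v)$ in place of $(u,v)$:
$$d_x(\exp v)+d_x(\exp(-v))-2d_x(\mu)
\le e(x,u)+e(x,w)-\langle u-w,v\rangle+2C\|v\|^2 .$$
Take $v=\pm tb_i$, with the sign for which $\langle u-w,v\rangle\ge0$. Sum
over $i$ and use $\sum_i|\langle u-w,b_i\rangle|\ge\|u-w\|$.
\end{proof}

\begin{Prop}\label{prop}
For every $R>0$ there are $c>0$ and $t_0\in(0,r/2]$ such that, for all
$x\notin B_{2r}$ and $0<t\le t_0$,
$$L_td_x\le Ct^2-c\,t^{4/3}\,\mathbf 1_{\fC_\mu\cap B_R}(x).$$
\end{Prop}

\begin{proof}
Lemma~\ref{lem:triangle}, with $u=w$ a zero of $e(x,\cdot)$, gives
$L_td_x\le Ct^2$ for all $x\notin B_{2r}$.

Let $t\le t_0:=\min\{r/2,\,4nK\varepsilon^3\}$ and define
$s\in(0,\varepsilon]$ by $t=4nKs^3$. For $x\in\fC_\mu^+\cap B_R$, the vectors
$u,w$ of Lemma~\ref{lem:rolle} yield
$$L_td_x\le Ct^2+\frac{Ks^4}{2}-\frac{ts}{4n}
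=Ct^2-\frac{ts}{8n}=Ct^2-c\,t^{4/3},
\qquad c:=\frac{(4nK)^{-1/3}}{8n}.$$
For fixed $t$ the left side is continuous in $x$ and the right side is
constant. So the inequality holds on the closure of $\fC_\mu^+\cap B_R$. As
$B_R$ is open, this closure contains $\fC_\mu\cap B_R$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Like \citet[Theorem~6.3]{LH25}, we obtain Theorem~\ref{th:main} for all local
minimizers.

\begin{Th}\label{th:local}
Every local minimizer $\mu$ of $F$ satisfies $\Prb\{X\in\fC_\mu\}=0$.
\end{Th}

\begin{proof}
Fix $R>0$ and let $0<t\le t_0$. For $x\in B_{2r}$, fact (A) and Taylor's
formula give $L_td_x^2\le C_1t^2$ with $C_1$ independent of $x$, because the
linear terms cancel in $L_t$. For $x\notin B_{2r}$ we use the identity
$a^2-b^2=2b(a-b)+(a-b)^2$. Since $d_x$ is $1$-Lipschitz, it gives
$L_td_x^2\le2d_x(\mu)\,L_td_x+t^2$. With Proposition~\ref{prop} and
$C_2=\max\{1,2C,C_1\}$ we get, for all $x\in M$,
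\begin{equation}\label{eq:key}
L_td_x^2\le C_2\big(1+d_x(\mu)\big)\,t^2
-4rc\,t^{4/3}\,\mathbf 1_{\fC_\mu\cap B_R}(x).
\end{equation}
Put $x=X$ and take expectations. As $\mu$ is a local minimizer, for small $t$
we have
$$0\le L_tF\le C_2\big(1+\E[d(X,\mu)]\big)\,t^2
-4rc\,t^{4/3}\,\Prb\{X\in\fC_\mu\cap B_R\}.$$
Dividing by $t^{4/3}$ and letting $t\to0$ shows that
$\Prb\{X\in\fC_\mu\cap B_R\}=0$. Now let $R\to\infty$.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{The classical cut locus.}
Classically, $x$ is a cut point of $\mu$ if a shortest geodesic from $\mu$ to
$x$ stops minimizing at $x$. This agrees with Definition~\ref{def:cut}, see
\citet{B77} and \citet{W79}. To read Theorem~\ref{th:local} in the classical
sense one needs only that classical cut points lie in $\fC_\mu$, and we
recall the short argument. Each $y$ in the open set $U=M\setminus\fC_\mu$ has
a unique preimage $\log y$ under $\exp$ of norm $d(\mu,y)$. The map $\log$ is
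continuous by this uniqueness, and it is injective. By invariance of domain,
$\log U$ is open. So for $x\in U$ and small $\delta>0$ we have
$(1+\delta)\log x\in\log U$, and the shortest geodesic to $x$ minimizes
beyond $x$.

\paragraph{Weaker moment assumption.}
The operator $L_t$ annihilates constants, and integrating \eqref{eq:key}
requires only $\E[d(X,\mu)]<\infty$. Under this assumption the same proof
applies to local minimizers of $q\mapsto\E[d(X,q)^2-d(X,q_0)^2]$, for any
fixed $q_0\in M$. This recovers \citet[Theorem~7.1]{LH25}.

\paragraph{Exponents below two.}
A Fr\'echet $p$-mean is a minimizer of $F_p(q):=\E[d(X,q)^p]$. In this
paragraph we assume finite $p$-th moments instead of second moments.
\citet[Section~7]{LH25} extend their theorem to $p>2$. They leave open the
case $1<p<2$, and the case $p=1$ with $\Prb\{X=\mu\}=0$. (For $p=1$,
\citet{LB14} give a counterexample with an atom at $\mu$.) The exponent in
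Proposition~\ref{prop} turns out to be the exact threshold.

\begin{Th}\label{th:p}
\begin{enumerate}
\item[(i)] If $4/3<p<2$, then every local minimizer $\mu$ of $F_p$ satisfies
$\Prb\{X\in\fC_\mu\}=0$.
\item[(ii)] If $1\le p\le4/3$, then there is a bounded random variable $X$ on
a complete surface with a unique $p$-mean $\mu$ and $\Prb\{X\in\fC_\mu\}>0$.
For $p=1$ one can also arrange $\Prb\{X=\mu\}=0$.
\end{enumerate}
\end{Th}

\begin{proof}
(i) Write $\ell=d_x(\mu)$. The function $a\mapsto a^{p/2}$ is concave, so
Jensen's inequality gives
$$L_td_x^p\le(\ell^2+L_td_x^2)^{p/2}-\ell^p .$$
For $\ell<2r$ the right side is at most $C_1^{p/2}t^p$, by subadditivity. For
$\ell\ge2r$ it is at most $\frac p2\ell^{p-2}L_td_x^2$, by concavity. On that
range $\ell^{p-2}(1+\ell)$ is integrable, and $\ell^{p-2}\ge R^{p-2}$ if
$x\in B_R$. Hence \eqref{eq:key} yields, for small $t$,
$$0\le L_tF_p\le O(t^p)-2prc\,R^{p-2}\,t^{4/3}\,
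\Prb\{X\in\fC_\mu\cap B_R\},$$
and we conclude as before.

(ii) Let $M$ be the quotient of the Euclidean space $\CC\times\RR$ by the
screw motions $(z,h)\mapsto(e^{i\tau}z,h+\tau)$, $\tau\in\RR$. This action is
free, proper and isometric. So $M$ is a complete Riemannian surface. It is
identified diffeomorphically with $\CC\times\{0\}=\CC$, and
$$d(z,z')^2=\min_{|\tau|\le\pi}\big(|z-e^{i\tau}z'|^2+\tau^2\big).$$
In particular $d(z,z')\ge\big||z|-|z'|\big|$, with equality on every ray from
$0$, and complex conjugation is an isometry. We take $\mu=1$.

For $a>1$, small $\tau\neq0$ show that $d(1,-a)<1+a$. A shortest geodesic
from $1$ to $-a$ therefore leaves the real axis, and its mirror image is a
second one. Thus $-a\in\fC_1^+$ for all $a>1$, and $-1\in\fC_1$.

For $|\tau|\le\pi$ we have
$|1+e^{i\tau}|^2+\tau^2\ge4+\tau^4/12-\tau^6/360\ge4+\tau^4/18$. Hence
$d(1,-1)=2$ and, for $v\in\CC$,
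$$d(1+v,-1)^2\ge4+4\re v+\min_{\tau}\Big(\frac{\tau^4}{18}-2|v||\tau|\Big)
\ge4+4\re v-4|v|^{4/3}.$$
As $v\to0$, it follows that $d_{-1}(1+v)\ge2+\re v-O(|v|^{4/3})$. Also
$d_3(1)=2$ and $d_3(1+v)\ge3-|1+v|\ge2-\re v-O(|v|^2)$. By convexity of
$a\mapsto a^p$, the function $G:=d_{-1}^p+d_3^p$ therefore satisfies
$G(1+v)\ge G(1)-O(|v|^{4/3})$. Since $G\ge0$, and $|v|=O(d_1(1+v))$ near
$v=0$, there is $N>0$ with
$$G\ge G(1)-Nm\quad\text{on }M,\qquad\text{where } m:=\min\{d_1^{4/3},1\}.$$
For $p\le4/3$ we have $d_1^p\ge m$, so $1$ is the only minimizer of
$G+(N+1)d_1^p$. The distribution proportional to
$\delta_{-1}+\delta_3+(N+1)\delta_1$ is the required example.

For $p=1$, let $\nu$ be the law of $1+V^3$, with $V$ uniform on $[-1,1]$. Let
$q\in M$ and $0\le a\le1$. By the triangle inequality,
$d_{1+a}(q)+d_{1-a}(q)-2a$ is nonnegative, and it is at least $d_1(q)$ if
$a\le d_1(q)/4$. Hence
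$$\int\big(d_x(q)-d_x(1)\big)\,d\nu(x)
\ge\tfrac12\,d_1(q)\min\big\{1,(d_1(q)/4)^{1/3}\big\}\ge\tfrac14\,m(q).$$
So in the example we may replace $\delta_1$ by the atomless measure $4\nu$.
\end{proof}

\end{document}
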